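# The symmetries of the generalised KPZ equation via a flat coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellingeri and Bruned proved that the scalar generalised KPZ equation can be renormalised by iterated covariant derivatives so that the limit obeys the chain rule and the Itô symmetry. They also computed the dimension of the space of such counterterms. We give a short proof. One change of variable removes the quadratic gradient term. We renormalise in that coordinate and observe that every counterterm there is already a linear combination of iterated covariant derivatives. The chain rule then holds exactly at every regularisation scale. The same change of variable gives the dimension formula, with an explicit basis indexed by partitions.

## 1. Introduction

Consider, on $\mathbb R_+\times\mathbb T$, the equation
$$
\partial_tu=\partial_x^2u+\Gamma(u)(\partial_xu)^2+g(u)\partial_xu+h(u)+\sigma(u)\xi \tag{1}
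$$
with smooth coefficients $F=(\Gamma,g,h,\sigma)$.

### 1.1 Setting

**Noise.** The noise $\xi$ is centred and stationary, has all moments, and has paths in the parabolic Hölder space $\mathcal C^{\delta-2}$, where $0<\delta<1$. Its law is invariant under $x\mapsto-x$. (The symmetry hypothesis of [BB], applied to the symbol representing $x\,\xi_\varepsilon(t,x)$, gives this invariance.) As in [BB, §2.2], the noise is *admissible*, so that the BPHZ convergence theorem of [CH] applies to it. Any other BPHZ theorem, such as [HS], would serve equally well. Let $N_\xi$ be the largest integer with $N_\xi\delta<2$.

A mollifier $\rho$ is smooth, compactly supported, even in $x$, zero for $t\le0$, and of integral one. We write $\xi_\varepsilon=\rho_\varepsilon*\xi$, with parabolic scaling. Let $K$ be the usual truncation of the heat kernel, even in $x$, and put $L=K*\xi$.

**Changes of variable.** A diffeomorphism $\phi$ between open intervals acts on the coefficients by
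$$
(\phi\cdot\Gamma)\circ\phi=\frac{\phi'\Gamma-\phi''}{(\phi')^2},\qquad
(\phi\cdot g)\circ\phi=g,\qquad
(\phi\cdot X)\circ\phi=\phi'X .
$$
The last rule applies to vector fields $X$, such as $h$, $\sigma$ and the counterterms.

**Counterterms.** Let $\mathcal M^N$ be the span of the monomials
$$
\prod_{i=1}^N\sigma^{(k_i)}\prod_j\Gamma^{(l_j)},\qquad \sum_ik_i+\sum_j(l_j+1)=N-1 .
$$
Up to powers of 2, these are the reduced multi-indices of [BB] with $N$ noises. The derivatives of $\Gamma$ and $\sigma$ at a point are arbitrary, so we may identify $P\in\mathcal M^N$ with the map $(\Gamma,\sigma)\mapsto P[\Gamma,\sigma]$. The *geometric* subspace $V^N_{\rm geo}$ consists of those $P$ for which
$$
\phi\cdot P[\Gamma,\sigma]=P[\phi\cdot\Gamma,\phi\cdot\sigma] \tag{2}
$$
for all $\Gamma,\sigma$ and all increasing diffeomorphisms $\phi$ of $\mathbb R$.

The covariant derivative is $\nabla_XY=X(Y'+\Gamma Y)$. Let $\mathfrak B_N\subset\mathcal M^N$ be the set of expressions built from $N$ copies of $\sigma$ using $\nabla$. Put $\mathfrak B_\xi=\bigcup_{N=2}^{N_\xi}\mathfrak B_N$. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of the integer $|\lambda|$, define
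$$
q_0=1,\qquad q_{k+1}=(\sigma q_k)'+\Gamma\sigma q_k,\qquad b_\lambda=\sigma\,q_{\lambda_1}\cdots q_{\lambda_\ell}.
$$
We write $p(n)$ for the number of partitions of $n$.

**Convergence locally in time.** For initial data in $\mathcal C^r(\mathbb T)$, fix $0<a<\min(r,\delta)$. A *path* in an open interval $I$ is a continuous map $u:[0,T(u))\to\mathcal C^a(\mathbb T;I)$ that is maximal. This means that if $T(u)<\infty$, then $u$ is unbounded in $\mathcal C^a$ or leaves every compact subset of $I$.

We write $u_n\to u$ if, for every $t<T(u)$, eventually $T(u_n)>t$ and $u_n\to u$ in $C([0,t];\mathcal C^a)$. Limits are unique by maximality. Composition with a diffeomorphism preserves paths and their convergence. Convergence in probability means that every sequence has an almost surely convergent subsequence.

### 1.2 The theorem

**Theorem 1.**

**(A)** For $N\ge2$, the $b_\lambda$ with $|\lambda|=N-1$ belong to $\mathfrak B_N$ and form a basis of $V^N_{\rm geo}=\operatorname{span}\mathfrak B_N$. In particular,
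$$
\dim V^N_{\rm geo}=p(N-1),\qquad \dim\operatorname{span}\mathfrak B_\xi=\sum_{n=1}^{N_\xi-1}p(n).
$$

**(B)** There are constants $C_\varepsilon(\lambda)$, depending only on $\varepsilon$, $\rho$ and the law of $\xi$, with the following properties. For any smooth $F$, any $r>0$ and any $u_0\in\mathcal C^r(\mathbb T)$, let $u_\varepsilon$ be the maximal classical solution, started from $u_0$, of
$$
\partial_tu_\varepsilon=\partial_x^2u_\varepsilon+\Gamma(u_\varepsilon)(\partial_xu_\varepsilon)^2+g(u_\varepsilon)\partial_xu_\varepsilon+h(u_\varepsilon)+\sigma(u_\varepsilon)\xi_\varepsilon+\sum_{1\le|\lambda|<N_\xi}C_\varepsilon(\lambda)\,b_\lambda(u_\varepsilon). \tag{3}
$$

1. *Convergence.* The $u_\varepsilon$ converge in probability, locally in time, to a limit $u=u[F,u_0]$ independent of $\rho$. The limit is nontrivial in the sense that it is driven by $\xi$: on compact subsets of $(0,T(u))\times\mathbb T$, in the parabolic distance,
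$$
u(z')-u(z)=\sigma(u(z))\big(L(z')-L(z)\big)+O\big(|z'-z|^{\min(2\delta,1)}\big). \tag{4}
$$

2. *Chain rule.* For every diffeomorphism $\phi$ of $\mathbb R$, almost surely $\phi\circ u[F,u_0]=u[\phi\cdot F,\phi\circ u_0]$.

3. *Itô symmetry.* Let $\xi$ be Gaussian. Then only odd $|\lambda|$ occur in (3), and:
   - (a) the law of $u$ is invariant under $\sigma\mapsto-\sigma$;
   - (b) among functions $\sigma$ with no zero of infinite order, the law depends only on $\sigma^2$;
   - (c) for space-time white noise, the law depends only on $\sigma^2$, with no restriction on $\sigma$.

This is [BB, Theorem 1.1], together with the dimension theorem of [BB, §3.2]. The constants attached there to the remaining elements of $\mathfrak B_\xi$ are zero here.

Two points in the wording of [BB] need care.

- Admissibility must include the quantitative hypotheses of [CH]. This is the stated intention of [BB], and its proof uses them, but its printed definition lists only some of them.
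- The introduction of [BB] identifies "depends only on $\sigma^2$" with invariance under $\sigma\mapsto-\sigma$, which is (a). The two notions differ when $\sigma$ has a zero of infinite order. In that case the stronger statement holds for white noise, by (c), but can fail for coloured noise.

Section 6 shows by counterexamples that the theorem is false without these two qualifications.

### 1.3 Previous proofs and what is new

For systems of sufficiently high dimension, Bruned, Gabriel, Hairer and Zambotti [BGHZ] treated both symmetries for white noise. Bruned and Dotsenko [BD] classified the geometric counterterms in the full subcritical regime using operadic homology.

For the scalar theorem, the simplest proof I know of is that of [BB], which is also reviewed in the recent lecture notes [Br]. It starts from the BPHZ theory for (1) and then takes five steps:

1. It identifies $V^N_{\rm geo}$ with the kernel of a linearised action on an enlarged space of multi-indices.
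2. It bounds the dimension from below using the free pre-Lie algebra of rooted trees [CL].
3. It bounds the dimension from above by extracting a triangular system from the kernel equations.
4. It removes the non-geometric counterterms using injectivity of the law of the solution in the drift [BGHZ, Theorem 3.5 and Proposition 3.9].
5. It deduces the Itô symmetry from [BGHZ, §3.5].

The proof below uses none of these steps and no lemma of [BB]. Its only input from singular SPDE theory is the standard BPHZ theory, and only for $\Gamma=0$. That input makes no assertion about changes of variable.

The new point is to choose the constants in the coordinate where $\Gamma=0$, so that non-geometric counterterms never appear. This also produces the explicit basis $b_\lambda$ in every degree. Part 3(c) is proved by a direct coupling.

The change of variable itself is classical. It is the Cole–Hopf transform, used for KPZ in [BG]. In [BGN], diffeomorphism invariance, once established, is used to reduce to an Itô equation; we argue in the opposite direction. Normal coordinates are a standard tool for classifying natural operators [KMS]. For $\Gamma=0$, the description of $\operatorname{span}\mathfrak B_N$ and its dimension are due to Dzhumadil'daev and Löfwall [DL], and Lemma 3 reproves what we need. The parity argument in Lemma 5 is standard; see [BGHZ, BB, SS].

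## 2. The counterterms

**Lemma 2.** Each $b_\lambda$ belongs to $\mathfrak B_{|\lambda|+1}$. Every element of $\mathfrak B_N$ satisfies (2) for every diffeomorphism $\phi$ between open intervals.

*Proof.* By definition, $\nabla_X(\sigma q_k)=Xq_{k+1}$. Taking $X=\sigma$ shows inductively that $\sigma q_k\in\mathfrak B_{k+1}$. The same identity then shows that multiplication by $q_{k+1}$ maps $\mathfrak B_n$ into $\mathfrak B_{n+k+1}$. This proves the first claim.

For the second claim, compute
$$
\big((\phi\cdot Y)'+(\phi\cdot\Gamma)(\phi\cdot Y)\big)\circ\phi
=\frac{(\phi'Y)'+(\phi'\Gamma-\phi'')Y}{\phi'}=Y'+\Gamma Y .
$$
Multiplying by $(\phi\cdot X)\circ\phi=\phi'X$ gives $\nabla^{\phi\cdot\Gamma}_{\phi\cdot X}(\phi\cdot Y)=\phi\cdot\nabla^\Gamma_XY$. Now induct on $N$. ∎

Let $\mathcal M_0^N$ be the span of the monomials in $\sigma,\sigma',\sigma'',\dots$ with $N$ factors and $N-1$ derivatives in total.

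**Lemma 3.** The $b_\lambda[0,\sigma]$ with $|\lambda|=N-1$ form a basis of $\mathcal M_0^N$.

*Proof.* The nonzero orders of differentiation in a monomial of $\mathcal M_0^N$ form a partition of $N-1$. So the monomial basis is
$$
m_\lambda=\sigma^{N-\ell}\sigma^{(\lambda_1)}\cdots\sigma^{(\lambda_\ell)},\qquad|\lambda|=N-1 .
$$
When $\Gamma=0$ and $k\ge1$, each monomial of $q_k$ has $k$ factors and $k$ derivatives. By induction,
$$
q_k=\sigma^{k-1}\sigma^{(k)}+(\text{monomials with at least two differentiated factors}).
$$
Hence $b_\lambda[0,\sigma]$ equals $m_\lambda$ plus a combination of the $m_\mu$ for which $\mu$ has more parts than $\lambda$. This change of basis is unitriangular. ∎

The *flat coordinate* of $\Gamma$ is
$$
\psi(y)=\int_0^y\exp\Big(\int_0^w\Gamma\Big)\,dw. \tag{5}
$$
It is an increasing diffeomorphism of $\mathbb R$ onto an open interval. Since $\psi''=\Gamma\psi'$, we have $\psi\cdot\Gamma=0$.

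**Proof of Theorem 1(A).** By Lemmas 2 and 3, the $b_\lambda$ with $|\lambda|=N-1$ are linearly independent elements of $\mathfrak B_N\subset V^N_{\rm geo}$.

Let $P\in V^N_{\rm geo}$. By Lemma 3, after subtracting a combination of the $b_\lambda$, we may assume that $P[0,\sigma]=0$ for all $\sigma$. We show that $P=0$.

Since $P$ is a local expression, it suffices to consider compactly supported $\Gamma$. Then $\psi$ maps onto $\mathbb R$, and (2) gives
$$
\psi\cdot P[\Gamma,\sigma]=P[0,\psi\cdot\sigma]=0 .
$$
Thus $P[\Gamma,\sigma]=0$. ∎

## 3. The equation with $\Gamma=0$

### 3.1 The quoted result

We recall what the theory of regularity structures gives for
$$
\partial_tv=\partial_x^2v+g(v)\partial_xv+h(v)+\sigma(v)\xi .
$$
The counterterms are indexed by rooted trees. Each vertex is a noise vertex or a drift vertex, and carries a monomial in $(t,x)$. Each edge stands for convolution with $K$ or $\partial_xK$. A drift vertex has at most one $\partial_xK$-edge to its children, and a noise vertex has none.

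Suppose that $\tau$ has $N$ noise vertices, $M$ drift vertices, $E\le M$ derivative edges, and monomials of total parabolic degree $D$. Its degree is
$$
|\tau|=N(\delta-2)+2(N+M-1)-E+D=N\delta-2+(2M-E)+D. \tag{6}
$$

**Theorem 4 (BPHZ theory [H, BHZ, CH, BCCH]).** Let $\xi$ be admissible, let $g,h,\sigma\in C^\infty(\mathbb R)$, and let $v_0\in\mathcal C^r(\mathbb T)$. The solutions, started from $v_0$, of
$$
\partial_tv_\varepsilon=\partial_x^2v_\varepsilon+g(v_\varepsilon)\partial_xv_\varepsilon+h(v_\varepsilon)+\sigma(v_\varepsilon)\xi_\varepsilon+\sum_{|\tau|<0}c_\varepsilon(\tau)\Upsilon[\tau](v_\varepsilon,\partial_xv_\varepsilon) \tag{7}
$$
converge in probability, locally in time. The limit $v$ is independent of $\rho$, satisfies (4), and depends continuously on $\sigma\in C^\infty_{\rm loc}$. Here $\Upsilon[\tau]$ is the elementary differential of $\tau$, and $c_\varepsilon(\tau)$ is its BPHZ constant divided by its symmetry factor.

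The convergence of the BPHZ models is proved in [CH]. The fixed point problem and its stability are treated in [H, §7], and (4) is the beginning of the local expansion of its solution. Equation (7) is derived in [BCCH], whose §2.8.1 checks the hypotheses for the generalised KPZ equation. We use continuity in $\sigma$ only for part 3(c).

We need two features of the definitions of $\Upsilon$ and $c_\varepsilon$.

- **(F1)** If $M=D=0$, then $\Upsilon[\tau]=\prod_w\sigma^{(k_w)}$, where $k_w$ is the number of children of the vertex $w$.
- **(F2)** The constant $c_\varepsilon(\tau)$ is a universal linear combination of products $\prod_i\mathbb E(\mathbf\Pi_\varepsilon\tau_i)(0)$. Here $\mathbf\Pi_\varepsilon\tau_i$ is the iterated integral of $\xi_\varepsilon$ encoded by a decorated tree $\tau_i$. In each product, the $\tau_i$ have $N$ noises in total. Their total number of $x$-derivatives and factors $x$ has the same parity as in $\tau$.

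Property (F2) is read off from the twisted antipode formula [BHZ, §6]. That formula splits $\tau$ into pieces and adds derivatives and monomials only in matching pairs.

### 3.2 Two consequences

**Lemma 5.** There are constants $C_\varepsilon(\lambda)$, depending only on $\varepsilon$, $\rho$ and the law of $\xi$, such that (7) is equation (3) with $\Gamma=0$. If $\xi$ is Gaussian, then $C_\varepsilon(\lambda)=0$ for even $|\lambda|$.

*Proof.* By (6), $|\tau|<0$ forces $(2M-E)+D\le1$.

If this quantity is $1$, then $(M,E,D)$ is $(1,1,0)$ or $(0,0,1)$. So $\tau$ contains exactly one $x$-derivative or one factor $x$. As $K$ and $\rho$ are even in $x$, (F2) shows that reflecting the noise changes the sign of $c_\varepsilon(\tau)$. Reflection preserves the law of the noise, so $c_\varepsilon(\tau)=0$.

The remaining trees have $M=D=0$ and $N\le N_\xi$. For $N=1$, the constant is $-\mathbb E\xi_\varepsilon(0)=0$. For $N\ge2$, the tree has $N-1$ edges, so $\Upsilon[\tau]\in\mathcal M_0^N$ by (F1). By Lemma 3, there are unique constants such that
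$$
\sum_{|\lambda|=N-1}C_\varepsilon(\lambda)\,b_\lambda[0,\sigma]=\sum_{\substack{\tau\text{ with }N\text{ noises}\\ M=D=0}}c_\varepsilon(\tau)\Upsilon[\tau]\qquad\text{for all }\sigma .
$$

If $\xi$ is Gaussian, then $-\xi$ has the law of $\xi$. By (F2), $c_\varepsilon(\tau)=(-1)^Nc_\varepsilon(\tau)$, so the right side vanishes for odd $N$. ∎

These are the constants of Theorem 1(B). The map $\psi$ need not be onto $\mathbb R$, so we also need a routine localisation.

**Lemma 6.** The conclusions of Theorem 4 hold, for paths in $I$, when $g,h,\sigma$ are smooth on an open interval $I\supset v_0(\mathbb T)$.

*Proof.* Exhaust $I$ by open intervals $I_1\Subset I_2\Subset\cdots$ containing $v_0(\mathbb T)$. Multiply $g,h,\sigma$ by a cutoff in $C_c^\infty(I)$ equal to $1$ on $I_n$, and let $v^n_\varepsilon\to v^n$ be given by Theorem 4. Let $T_n$ be the first time at which $v^n$ leaves $I_n$ or blows up. Any sequence $\varepsilon\to0$ has a subsequence along which all these convergences hold almost surely.

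Let $t<T_n$. For small $\varepsilon$, the solution $v^n_\varepsilon$ stays in $I_n$ up to time $t$. Classical uniqueness gives $v_\varepsilon=v_\varepsilon^m=v_\varepsilon^n$ on $[0,t]$ for all $m\ge n$. Hence $T_m\ge T_n$ and $v^m=v^n$ on $[0,T_n)$. The $v^n$ therefore patch to a function $v$ on $[0,T)$, where $T=\sup_nT_n$, and $v_\varepsilon\to v$.

To see that $v$ is maximal, suppose that $T<\infty$ and that $v$ is bounded in $\mathcal C^a$, with values in a compact subset of some $I_n$. Then $v^n$ can neither blow up nor leave $I_n$ at time $T_n\le T$, a contradiction.

Independence of $\rho$, the expansion (4) and continuity in $\sigma$ are inherited from $v^n$ on each interval $[0,t]$ with $t<T_n$. ∎

## 4. Convergence and the chain rule

**Proof of Theorem 1(B), parts 1 and 2.** Let $\phi$ be a diffeomorphism of $\mathbb R$ onto an open interval. The ordinary chain rule gives
$$
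(\partial_t-\partial_x^2)\phi(u_\varepsilon)=\phi'(u_\varepsilon)(\partial_t-\partial_x^2)u_\varepsilon-\phi''(u_\varepsilon)(\partial_xu_\varepsilon)^2 .
$$
Insert (3) and apply Lemma 2 to the counterterms. We find that $\phi(u_\varepsilon)$ solves (3) with coefficients $\phi\cdot F$ and the same constants. That is,
$$
\phi\circ u_\varepsilon[F,u_0]=u_\varepsilon[\phi\cdot F,\phi\circ u_0]\qquad\text{for every }\varepsilon>0. \tag{8}
$$

Take $\phi=\psi$, the flat coordinate (5). Then $v_\varepsilon=\psi(u_\varepsilon)$ solves (3) with $\Gamma=0$ on the interval $I=\psi(\mathbb R)$. By Lemma 5, this is the BPHZ equation (7). By Lemma 6, $v_\varepsilon$ converges in probability to a path $v$ in $I$ that does not depend on $\rho$. Hence $u_\varepsilon\to u:=\psi^{-1}(v)$.

The function $v$ is locally $\delta$-Hölder at positive times, and $(\psi^{-1})'(v)\,(\psi\cdot\sigma)(v)=\sigma(u)$. So Taylor's formula transfers (4) from $v$ to $u$. This proves part 1.

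Part 2 follows by letting $\varepsilon\to0$ in (8). ∎

## 5. The Itô symmetry

Let $\xi$ be Gaussian. By Lemma 5, every $b_\lambda$ occurring in (3) has even degree $|\lambda|+1$ in $\sigma$.

**Proof of 3(a).** Equation (3) is unchanged when $(\sigma,\xi)$ is replaced by $(-\sigma,-\xi)$, and $-\xi$ has the law of $\xi$. ∎

**Proof of 3(b).** Let $\bar\sigma^2=\sigma^2$, and let $Z$ be the closed set of zeros of infinite order of $\sigma$. If $y\notin Z$, one of $\sigma\pm\bar\sigma$ has a nonzero Taylor series at $y$, so it has no zero in a punctured neighbourhood of $y$. The product of these two functions is zero, so the other one vanishes near $y$. Thus
$$
\bar\sigma=s\sigma,\qquad s:\mathbb R\to\{\pm1\}\text{ locally constant off }Z, \tag{9}
$$
where we set $s=1$ on $Z$. If $Z$ is empty, then $s$ is constant and 3(a) applies. ∎

**Proof of 3(c).** Let $\xi$ be white noise, and keep the notation of (9), with $Z\neq\emptyset$. We will flip the sign of the noise wherever $s(u)=-1$.

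*Reduction.* Choose smooth functions $\chi_j$ that vanish within distance $1/j$ of $Z$, equal $1$ beyond distance $3/j$, and satisfy $\chi_j^{(k)}=O(j^k)$. Both $\sigma$ and $\bar\sigma$ vanish to infinite order on $Z$. Taylor's formula therefore gives $\chi_j\sigma\to\sigma$ and $\chi_j\bar\sigma\to\bar\sigma$ in $C^\infty_{\rm loc}$. The corresponding solutions converge, by Lemma 6 in the flat coordinate.

Equality in law passes to such limits. Indeed, the law of a path is determined by the functionals $f(u|_{[0,t]})\mathbf 1_{T(u)>t}$, where $f$ is bounded and continuous with bounded support. These functionals are continuous by maximality.

It thus suffices to treat the pair $\chi_j\sigma,\chi_j\bar\sigma$. In other words, we may assume that for some $\eta>0$,
$$
\sigma(y)\ne0\ \text{ and }\ |y'-y|<\eta\quad\Longrightarrow\quad s(y')=s(y). \tag{10}
$$

*The flipped noise.* Since $\rho$ vanishes at negative times, $u_\varepsilon$ is adapted to the completed filtration of $\xi$. So is its limit $u$, and $T(u)$ is a stopping time. Set $u(t)=u_0$ for $t<0$. Let $S=s(u)$ before time $T(u)$, and let $S=1$ from then on. Define
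$$
\bar\xi(f)=\int fS\,d\xi
$$
as an Itô integral. Since $S^2=1$, the associated martingale has deterministic bracket, so $\bar\xi(f)$ is centred Gaussian with variance $\|f\|_{L^2}^2$. Hence $\bar\xi$ is a white noise.

Let $\bar u_\varepsilon\to\bar u$ be the solutions for $(\bar\sigma,\bar\xi)$. Fix a sequence $\varepsilon\to0$ along which both $u_\varepsilon$ and $\bar u_\varepsilon$ converge almost surely. A continuous martingale is constant on the event where its bracket vanishes. So almost surely, for all these $\varepsilon$, all $z$ in a countable dense set, and each $\theta\in\{\pm1\}$,
$$
S\equiv\theta\text{ on }z-\operatorname{supp}\rho_\varepsilon\quad\Longrightarrow\quad\bar\xi_\varepsilon(z)=\theta\,\xi_\varepsilon(z). \tag{11}
$$

*The two solutions agree.* Fix a realisation and $t<T(u)$. For small $\varepsilon$, uniform convergence and continuity give
$$
|u_\varepsilon(z)-u(z')|<\eta\qquad\text{for all }z\in[0,t]\times\mathbb T,\quad z'\in z-\operatorname{supp}\rho_\varepsilon .
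$$
By (9), (10) and (11), it follows that
$$
\bar\sigma(u_\varepsilon)\bar\xi_\varepsilon=\sigma(u_\varepsilon)\xi_\varepsilon
$$
on the dense set, and hence on all of $[0,t]\times\mathbb T$.

The counterterms for $\sigma$ and $\bar\sigma$ also agree. Where $\sigma\ne0$, this holds because they have even degree and $s$ is locally constant. Where $\sigma=0$, both vanish.

Classical uniqueness now gives $\bar u_\varepsilon=u_\varepsilon$ on $[0,t]$ for small $\varepsilon$. So $\bar u_\varepsilon\to u$, and $\bar u=u$ almost surely. Since $\bar\xi$ has the law of $\xi$, the solutions for $\sigma$ and $\bar\sigma$ have the same law. ∎

This completes the proof of Theorem 1.

## 6. The two qualifications are necessary

These examples are not used in the proof. In both, $\Gamma=g=h=0$.

**Admissibility must include the hypotheses of a BPHZ theorem.** Of the higher cumulants, the printed definition in [BB] asks only local integrability. This does not suffice.

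Let $\zeta$ be white noise convolved with $\chi(t,x)(t^2+x^4)^{-11/16}$, where $\chi\ge0$ is a smooth cutoff, even in $x$ and equal to $1$ near $0$. The covariance of $\zeta$ is smooth away from $0$ and comparable to $|z|^{-5/2}$ near $0$. It is therefore locally integrable.

Put $\xi=A\zeta$, where $A$ is independent of $\zeta$ and uniform on $\{0,1\}$. This noise is centred, stationary and symmetric. Its cumulants are combinations of products of covariances over pairings, so they are locally integrable.

Take $\sigma(y)=y$ and $u_0=1$. Every $b_\lambda(y)$ equals $y$, so any choice of deterministic constants gives a counterterm $\gamma_\varepsilon u_\varepsilon$. On $\{A=0\}$ we have $u_\varepsilon=e^{\gamma_\varepsilon t}$, so convergence forces $\gamma_\varepsilon$ to stay bounded.

On $\{A=1\}$, apply Theorem 4 to $\zeta$ with $2/3<\delta<3/4$. It gives
$$
u_\varepsilon=e^{(\gamma_\varepsilon+\kappa_\varepsilon)t}\,w_\varepsilon,\qquad \kappa_\varepsilon=\mathbb E\big[\zeta_\varepsilon(0)(K*\zeta_\varepsilon)(0)\big],
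$$
where $w_\varepsilon$ converges to a path started from $1$. The function $K(z)|z|^{-5/2}$ is not integrable at $0$, so $\kappa_\varepsilon\to\infty$ by Fatou's lemma. Thus no choice of constants makes $u_\varepsilon$ converge.

**Part 3(c) can fail for coloured noise.** Let $\xi(t,x)=G(t)$, where $G$ is a nonzero smooth centred stationary Gaussian process with compactly supported covariance. Consider any constants for which part 1 holds.

These constants are bounded as $\varepsilon\to0$. Indeed, all other terms of (3) converge as distributions. If the norm of $C_\varepsilon$ tended to infinity along a sequence, dividing (3) by this norm would give a nonzero vector $(c_\lambda)$ with $\sum c_\lambda b_\lambda[0,\sigma](u_0)=0$ for all $\sigma$ and $u_0$. This contradicts Lemma 3.

Passing to a subsequence, $u$ therefore solves
$$
\partial_tu=\partial_x^2u+H(u)+\sigma(u)G
$$
for a deterministic smooth function $H$ depending on $\sigma$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$, take $u_0=\sin x$. Then
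$$
\operatorname{Cov}\big(\partial_tu(0,\tfrac\pi2),\,\partial_tu(0,-\tfrac\pi2)\big)=\sigma(1)\sigma(-1)\operatorname{Var}G(0).
$$
This is positive for $\sigma(y)=e^{-1/y^2}$ and negative for $\bar\sigma(y)=\operatorname{sgn}(y)e^{-1/y^2}$. The two laws differ, although $\sigma^2=\bar\sigma^2$.
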